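\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\E{\mathcal{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\dom{\operatorname{dom}}
\newcommand\vol{\operatorname{vol}}

\begin{document}

\title{Riesz transforms on a class of non-doubling manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B20 (primary), 58J05 (secondary).}
\keywords{Riesz transform, weak type estimates, non-doubling spaces, connected sums}

\begin{abstract}
Let $\M$ be a connected sum of $\R^2\times\M_-$ and $\R^{n_+}\times\M_+$, where $n_+\geq3$ and the $\M_\pm$ are compact. Hassell, Nix and Sikora proved that the Riesz transform on $\M$ has weak type $(1,1)$, and is bounded on $L^p$ exactly when $1<p\leq2$.

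We give a short proof of this theorem. The weak type estimate has recently been established on all complete manifolds by solving an obstacle problem. We obtain it, in the same generality and with the same constant, from an explicit finite recursion and one energy identity. Unboundedness for $p>2$ is then deduced from boundedness for $p<2$. No kernel is estimated and no nonlinear equation is solved.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Hassell, Nix and Sikora \cite{HNS}. On a complete Riemannian manifold with nonnegative Laplacian $\Delta$, the Riesz transform is the operator $T=\nabla\Delta^{-1/2}$. It is always a contraction on $L^2$. On $\R^n$, Calder\'on--Zygmund theory shows that it has weak type $(1,1)$ and is bounded on $L^p$ for all $p\in(1,\infty)$. Strichartz \cite{Str} raised the question of which other manifolds admit such $L^p$ bounds.

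Connected sums show that the answer depends on $p$. Coulhon and Duong \cite{CD} found that $T$ is unbounded on $L^p(\R^n\#\R^n)$ for $p>n$. For $n\geq3$, Carron, Coulhon and Hassell \cite{CCH} identified the exact range as $1<p<n$. Hassell and Sikora \cite{HS} allowed ends of the form $\R^{n_i}\times\M_i$, with $\M_i$ compact and $n_i\geq3$, and obtained the range $1<p<\min n_i$. When the $n_i$ differ, such a manifold is not doubling.

Here a \emph{connected sum} $\mathcal V_-\#\mathcal V_+$ of two complete manifolds of equal dimension means a connected Riemannian manifold which, outside a compact set, is isometric to the disjoint union of $\mathcal V_-\setminus K_-$ and $\mathcal V_+\setminus K_+$ for some compact sets $K_\pm$. We call $T$ \emph{bounded on $L^p$}, where $1\leq p\leq\infty$, if $\|Tf\|_p\leq C\|f\|_p$ for all $f\in L^2\cap L^p$. The result to be proved is the following.

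\begin{theorem}[{\cite[Theorem 1.2]{HNS}}]\label{thm:main}
Let $\M=(\R^{n_-}\times\M_-)\#(\R^{n_+}\times\M_+)$, where $n_-=2$, $n_+\geq3$, the $\M_\pm$ are closed connected Riemannian manifolds, and both summands carry the product metric. Then $T$ is of weak type $(1,1)$, and it is bounded on $L^p(\M)$ if and only if $1<p\leq2$.
\end{theorem}

\begin{remark}
The proof below only needs $n_+\geq2$, and is unaffected by the presence of further ends of the same kind.
\end{remark}

We now compare our argument with the earlier ones. The proof in \cite{HNS} goes through a parametrix for $(\Delta+k^2)^{-1}$ and its expansion in powers of $1/\log(1/k)$. A much shorter route to the positive half of the theorem has since appeared. Ouyang, Spector and Stockdale \cite{OSS} proved a dimension-free weak type bound on $\R^n$ by means of a fractional obstacle problem. Chen, Jiang, Li and Li \cite{CJLL} extended this to every complete manifold, with constant $2$ for real functions, thereby proving the Coulhon--Duong conjecture. Further versions are due to Ouhabaz \cite{Ou} and to Ba\~nuelos, Hormozi and Volberg \cite{BHV}, who trace the construction to Br\'ezis and Strauss.

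In this approach one writes $f=g+(\sqrt\Delta+\kappa)u$, where $\kappa>0$, $|g|\leq\lambda$, and $u$ vanishes off a set of measure at most $\|f\|_1/\lambda$. The work lies in showing that such a decomposition exists. In \cite{CJLL} and \cite{BHV} a penalized nonlinear equation is solved, by minimization or by a fixed point theorem. A uniform $L^1$ bound is derived from contraction properties of the semigroup. The penalty is then removed, by combining strong and weak convergence, and the contact condition is verified for the limit. Finally $\kappa$ is sent to zero.

We keep one idea from \cite{OSS,CJLL}: two Sobolev functions have the same gradient almost everywhere on the set where they agree, so the exceptional set need not be enlarged. We do not, however, decompose $f$. We take a discrete harmonic extension of $f$, given by a formula, and truncate its increments one at a time. Comparing the energy of the resulting sequence with that of its shift gives the weak type bound at once (Lemma~\ref{lem:key}). The only tools are the spectral theorem and the chain rule for a truncation, and the only limit is that of a bounded sequence of spectral multipliers. This is the main new point of the paper. The comparison with a shift is a finite difference form of Rellich's identity \cite{Re}, and the use of a finite recursion is reminiscent of Garsia's proof of the maximal ergodic theorem \cite{Ga}.

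For $p>2$ we use a cutoff function $\phi$ of the two-dimensional end. Its gradient is a limit of gradients of test functions in $L^2$, but not in $L^s$ for $s<2$, and we show that this is incompatible with a bound for $T$ on $L^p$. The closest arguments are the $L^p$ cohomology obstruction of \cite{CCH} and a theorem of Carron \cite[Theorem 6.5]{Ca}, by which a non-parabolic, $p$-parabolic manifold with $T$ bounded on $L^p$ and $L^{p'}$ has a single end. Ours is a variation on these. Carron's theorem applies to $\M$ only when $p\geq n_+$. By using parabolicity of one end at the exponent $2$, we reach all $p>2$ without the resolvent lower bounds of \cite{HNS}.

For other results on manifolds with ends, see Li, Shen and Wang \cite{LSW} for more general ends in the range $p<2$, and He \cite{He1,He2} for the reverse inequality and for corrected Riesz transforms. None of the results on Riesz transforms mentioned in this introduction is used below.

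\section{Harmonic extensions}\label{sec:ext}

In this section and the next, $\M$ is an arbitrary complete Riemannian manifold. Functions are real-valued unless stated otherwise, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product of functions or of vector fields.

\subsection{Preparatory results}
Write $W^{1,s}=\{u\in L^s:|\nabla u|\in L^s\}$. We need two standard facts.

First, $\dom\sqrt\Delta=W^{1,2}$ and $\|\sqrt\Delta u\|_2=\|\nabla u\|_2$; see \cite{Str,Gr}. The Riesz transform is defined on $L^2$ by the polar decomposition
\begin{equation}\label{polar}
\nabla=T\sqrt\Delta .
\end{equation}
Thus $T^*T$ and $TT^*$ are the orthogonal projections onto $(\ker\Delta)^\perp$ and onto the closure of $\nabla W^{1,2}$, respectively.

Second, let $a>0$ and $\tau(t)=\max(-a,\min(t,a))$. If $g\in W^{1,2}$, then $\tau(g)\in W^{1,2}$ and
\begin{equation}\label{chain}
\nabla\tau(g)=1_{\{|g|<a\}}\nabla g\quad\text{almost everywhere};
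\end{equation}
see \cite[Section 7.4]{GT}.

\subsection{A discrete boundary value problem}
Formally, $Tf$ is the tangential gradient at $t=0$ of the harmonic function $\Delta^{-1/2}e^{-t\sqrt\Delta}f$ on $\M\times[0,\infty)$, whose Neumann datum is $f$. We replace the half-line by the points $0,h,\dots,mh$.

Fix an integer $m\geq1$ and put $h=m^{-1/2}$. Let $\HH$ be the space of sequences $U=(u_j)_{j\geq0}$ in $W^{1,2}$ such that $u_j=0$ for $j\geq m$. It carries the nonnegative symmetric form
\[
\E(U,V)=\sum_{j\geq0}\Big(\langle\nabla u_j,\nabla v_j\rangle+h^{-2}\langle u_j-u_{j+1},v_j-v_{j+1}\rangle\Big).
\]

\begin{lemma}\label{lem:ext}
Let $f\in L^2$. For each $m$ there is $U\in\HH$ such that
\begin{equation}\label{neumann}
\E(U,V)=h^{-1}\langle f,v_0\rangle\quad\text{for all }V\in\HH,
\end{equation}
and these solutions satisfy $\nabla u_0\to Tf$ in $L^2$ as $m\to\infty$.
\end{lemma}

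\begin{proof}
For $\xi>0$ define $\theta>0$ by $2\sinh(\theta/2)=h\xi$, and set
\[
F_j(\xi)=\frac{\sinh((m-j)\theta)}{\xi\cosh((m+\frac12)\theta)},\qquad -1\leq j\leq m .
\]
These functions extend continuously to $\xi=0$. The addition formulas give
\[
F_m=0,\qquad F_{-1}-F_0=h,\qquad F_{j-1}-2F_j+F_{j+1}=h^2\xi^2F_j\quad(0\leq j<m).
\]
For $j\geq0$ we have $0\leq\xi F_j\leq1$. Hence all the $F_j$ are bounded, and by the last identity so is $\xi^2F_j$ for $j\geq0$.

Put $u_j=F_j(\sqrt\Delta)f$ and $d_j=u_j-u_{j+1}$. Then $u_m=0$ and $d_{-1}=hf$. For $0\leq j<m$ we have $u_j\in\dom\Delta$ and $h^2\Delta u_j=d_{j-1}-d_j$. So $U=(u_0,\dots,u_{m-1},0,\dots)$ lies in $\HH$, and
\[
h^2\E(U,V)=\sum_{j=0}^{m-1}\Big(\langle d_{j-1},v_j\rangle-\langle d_j,v_{j+1}\rangle\Big)=h\langle f,v_0\rangle .
\]

For fixed $\xi>0$ we have $\theta\to0$ and $m\theta\to\infty$ as $m\to\infty$, so $\xi F_0(\xi)\to1$. By the spectral theorem, $\sqrt\Delta u_0$ converges in $L^2$ to the projection of $f$ onto $(\ker\Delta)^\perp$. Now apply \eqref{polar}.
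\end{proof}

\subsection{The key lemma}
We compare $U$ with a sequence $W$ that follows it as closely as it can while moving by at most $h\lambda$ at each step.

\begin{lemma}\label{lem:key}
Let $f\in L^1\cap L^2$, and let $U\in\HH$ satisfy \eqref{neumann}. Then for every $\lambda>0$,
\[
\int_\M\min(|\nabla u_0|,\lambda)^2\leq2\lambda\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\tau(t)=\max(-h\lambda,\min(t,h\lambda))$ and $\sigma(t)=t-\tau(t)$. Both functions are nondecreasing. Define $W\in\HH$ by $w_j=0$ for $j\geq m$ and
\[
w_j=w_{j+1}+\tau(u_j-w_{j+1}),\qquad j=m-1,\dots,0 .
\]
Define $V\in\HH$ by $v_j=w_j-w_{j+1}$. With $g_j=u_j-w_{j+1}$, we have for all $j\geq0$
\[
v_j=\tau(g_j),\qquad u_j-w_j=\sigma(g_j).
\]
By \eqref{chain}, $\nabla\sigma(g_j)\cdot\nabla\tau(g_j)=0$ almost everywhere. By monotonicity,
\[
\big(\sigma(g_j)-\sigma(g_{j+1})\big)\big(\tau(g_j)-\tau(g_{j+1})\big)\geq0 .
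\]
Therefore $\E(U-W,V)\geq0$. Since $|v_0|\leq h\lambda$, it follows that
\[
\E(W,V)\leq\E(U,V)=h^{-1}\langle f,v_0\rangle\leq\lambda\|f\|_1 .
\]

The sequence $W-V=(w_1,w_2,\dots)$ is the shift of $W$, so its energy is that of $W$ with the term $j=0$ removed. Thus
\begin{equation}\label{rellich}
\begin{aligned}
\int_\M\big(|\nabla w_0|^2+h^{-2}v_0^2\big)&=\E(W,W)-\E(W-V,W-V)\\
&=2\E(W,V)-\E(V,V)\leq2\lambda\|f\|_1 .
\end{aligned}
\end{equation}
Almost everywhere on $\{|g_0|<h\lambda\}$ we have $\nabla\sigma(g_0)=0$, that is, $\nabla w_0=\nabla u_0$. On $\{|g_0|\geq h\lambda\}$ we have $h^{-2}v_0^2=\lambda^2$. In both cases the integrand in \eqref{rellich} is at least $\min(|\nabla u_0|,\lambda)^2$.
\end{proof}

\section{$L^p$ boundedness of the Riesz transform}

The two lemmas give the positive half of Theorem~\ref{thm:main}, in the general form first proved in \cite{CJLL}.

\begin{proposition}\label{prop:bdd}
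On any complete Riemannian manifold, $T$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\leq2$.
\end{proposition}

\begin{proof}
Let $f\in L^1\cap L^2$ be real and let $\lambda>0$. Apply Lemma~\ref{lem:key} to the solutions given by Lemma~\ref{lem:ext}. As $m\to\infty$, $\min(|\nabla u_0|,\lambda)$ converges to $\min(|Tf|,\lambda)$ in $L^2$. Hence
\[
\lambda^2\vol\{|Tf|>\lambda\}\leq\int_\M\min(|Tf|,\lambda)^2\leq2\lambda\|f\|_1 .
\]
This is the weak type estimate, with constant $2$. It extends to $L^1$ by density, and to complex $f$, with a larger constant, by taking real and imaginary parts. Since $T$ is a contraction on $L^2$, the Marcinkiewicz interpolation theorem gives the $L^p$ bounds.
\end{proof}

\section{Unboundedness of the Riesz transform for $p>2$ and $p=1$}

From now on $\M$ is as in Theorem~\ref{thm:main}. For a large fixed $R$ we have $\M=E_-\cup K\cup E_+$, where
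\[
E_\pm=\{x\in\R^{n_\pm}:|x|\geq R\}\times\M_\pm
\]
and $K$ is a compact manifold with boundary $\partial E_-\cup\partial E_+$. Being a retract of $\M$, the set $K$ is connected. Also $\ker\Delta=0$, because $\M$ is connected and has infinite volume.

We use two more standard facts about complete manifolds, valid for $1\leq s<\infty$. The space $C_c^\infty$ is dense in $W^{1,s}$ \cite{Heb}. The Poisson semigroup $P_t=e^{-t\sqrt\Delta}$, which is subordinate to the heat semigroup, extends from $L^2\cap L^s$ to a strongly continuous contraction semigroup on $L^s$ \cite{Gr,St}.

\subsection{A cutoff function}
Fix $\phi\in C^\infty(\M)$, supported in $E_-$ and equal to $1$ there for large $|x|$. Then $\nabla\phi$ has compact support.

\begin{lemma}\label{lem:phi}
\textup{(i)} The vector field $\nabla\phi$ lies in the $L^2$ closure of $\nabla C_c^\infty$.

\textup{(ii)} If $1<s<2$, there is $c>0$ such that $\|\nabla\phi-\nabla u\|_s\geq c$ for all $u\in W^{1,s}$.
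\end{lemma}

\begin{proof}
(i) Take $\eta\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and let $\phi_k=\eta(x/k)\phi\in C_c^\infty(\M)$. For large $k$, the field $\nabla\phi_k-\nabla\phi$ equals $k^{-1}(\nabla\eta)(x/k)$ on $E_-$ and vanishes elsewhere. Its $L^2$ norm is independent of $k$, because $n_-=2$, and its support leaves every compact set. So $\nabla\phi_k\to\nabla\phi$ weakly in $L^2$. This suffices, as closed subspaces are weakly closed.

(ii) By density we may take $u\in C_c^\infty$. Let $g=\phi-u$, and let $a_\pm(r)$ be the mean of $g$ over $\{|x|=r\}\times\M_\pm$. Polar coordinates and H\"older's inequality give
\[
\int_R^\infty|a_\pm'(r)|\,dr\leq C\int_{E_\pm}|x|^{1-n_\pm}|\nabla g|\leq C\|\nabla g\|_s .
\]
Here $|x|^{1-n_\pm}\in L^{s'}(E_\pm)$ because $s'>2\geq n_\pm/(n_\pm-1)$. If $g_K$ is the mean of $g$ over $K$, the trace and Poincar\'e inequalities on $K$ give
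\[
|a_\pm(R)-g_K|\leq C\|g-g_K\|_{W^{1,s}(K)}\leq C\|\nabla g\|_s .
\]
For large $r$ we have $a_-(r)=1$ and $a_+(r)=0$. Adding the four estimates yields $1\leq C\|\nabla g\|_s$.
\end{proof}

\subsection{The range $p>2$}

\begin{proposition}\label{prop:unb}
If $2<p\leq\infty$, then $T$ is unbounded on $L^p(\M)$.
\end{proposition}

\begin{proof}
Let $f=T^*\nabla\phi\in L^2$. By Lemma~\ref{lem:phi}(i), $Tf=\nabla\phi$. Suppose that $T$ is bounded on $L^p$. Then
\[
|\langle f,g\rangle|=|\langle\nabla\phi,Tg\rangle|\leq C\|\nabla\phi\|_{p'}\|g\|_p,\qquad g\in L^2\cap L^p,
\]
so $f\in L^{p'}$. Fix $s$ with $p'<s<2$. As $t\to\infty$, $P_tf$ stays bounded in $L^{p'}$, and it tends to zero in $L^2$ by the spectral theorem. By H\"older's inequality it tends to zero in $L^s$.

The function $u_t=\int_0^tP_\rho f\,d\rho$ belongs to $L^s\cap W^{1,2}$, and $\sqrt\Delta u_t=f-P_tf$. By \eqref{polar},
\[
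\nabla\phi-\nabla u_t=TP_tf .
\]
Since $T$ is bounded on $L^s$ by Proposition~\ref{prop:bdd}, we conclude that $u_t\in W^{1,s}$ and $\|\nabla\phi-\nabla u_t\|_s\to0$. This contradicts Lemma~\ref{lem:phi}(ii).
\end{proof}

\subsection{The endpoint $p=1$}
For completeness we also exclude $p=1$. We transplant to $E_-$ the classical example of a bounded Fourier series with unbounded conjugate.

\begin{proposition}\label{prop:one}
The operator $T$ is unbounded on $L^1(\M)$.
\end{proposition}

\begin{proof}
Suppose it is bounded. Since $\sqrt\Delta=T^*\nabla$, duality gives $\|\sqrt\Delta u\|_\infty\leq C\|\nabla u\|_\infty$ for $u\in C_c^\infty$. Take $\psi\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ on some disc. For large $k$, regard $\psi_k=\psi(x/k)$ as a function on $\M$ supported in $E_-$, and put
\[
u_k=\psi_k\sum_{j=1}^J\frac{\cos jx_1}{j^2},\qquad G(x_1)=\sum_{j=1}^J\frac{\cos jx_1}{j}.
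\]
The partial sums of $\sum j^{-1}\sin jx_1$ are uniformly bounded. Hence so is $\nabla u_k$, and $|\sqrt\Delta u_k|\leq C_0$ with $C_0$ independent of $J$ and $k$. Fix $J$ with $G(0)>C_0+1$. As $G$ is continuous and periodic, the volume of $\{\psi_kG>C_0+1\}$ tends to infinity with $k$. Thus $\|\sqrt\Delta u_k-\psi_kG\|_2\to\infty$.

On the other hand, $(\Delta-j^2)(\psi_k\cos jx_1)$ is $O(k^{-1})$ and is supported in a set of volume $O(k^2)$, so it is bounded in $L^2$ as $k\to\infty$. The same then holds for $(\sqrt\Delta-j)(\psi_k\cos jx_1)$, because $|\xi-j|\leq|\xi^2-j^2|$ for $\xi\geq0$. Summing over $j\leq J$ with weights $j^{-2}$ shows that $\|\sqrt\Delta u_k-\psi_kG\|_2$ is bounded, a contradiction.
\end{proof}

Propositions~\ref{prop:bdd}, \ref{prop:unb} and \ref{prop:one} together prove Theorem~\ref{thm:main}.

\end{document}
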